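# A short existence proof for critical fractional problems with jumping nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both existence theorems of Molica Bisci, Perera, Servadei and Sportelli for the fractional Brezis–Nirenberg problem with a jumping nonlinearity. The main step is an energy estimate that holds on the whole cone where the quadratic part of the energy is nonpositive. It comes from the Cauchy–Schwarz inequality and needs no regularity theory. The proof also removes the exterior ball condition and, strictly above the maximal Fučík curve, lowers the dimension restriction to $N\ge4s$.

## 1. The result

Let $0<s<1$, $N>2s$ and $p=2N/(N-2s)$. Let $\Omega\subset\mathbb R^N$ be a bounded open set with Lipschitz boundary. For $a,b>0$ consider
$$
(-\Delta)^su=bu^+-au^-+|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega, \tag{1}
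$$
where $u^\pm=\max\{\pm u,0\}$. We work in the Hilbert space $X=\{u\in H^s(\mathbb R^N):u=0\text{ a.e. outside }\Omega\}$, with inner product
$$
\langle u,z\rangle=\iint_{\mathbb R^{2N}}\frac{(u(x)-u(y))(z(x)-z(y))}{|x-y|^{N+2s}}\,dx\,dy
$$
and norm $\|\cdot\|$. The norms of $L^q(\mathbb R^N)$ and $L^q(A)$ are $|\cdot|_q$ and $|\cdot|_{q,A}$. Put
$$
g(t)=bt^+-at^-,\qquad G(u)=a|u^-|_2^2+b|u^+|_2^2,\qquad I(u)=\|u\|^2-G(u).
$$
A solution of (1) is a function $u\in X$ with $\langle u,z\rangle=\int(g(u)+|u|^{p-2}u)z$ for all $z\in X$. We write $g_d$ and $I_d$ when $b$ is replaced by $d$.

Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues of $(-\Delta)^s$. Let $V_k$ be the sum of the first $k$ eigenspaces and $W_k$ its orthogonal complement in $X$. Fix $l\ge2$ and set $J=(\lambda_{l-1},\lambda_{l+1})$. The minimal and maximal curves of the Dancer–Fučík spectrum in $J\times J$, due to Schechter [14] and Perera–Schechter [12], are given by
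$$
\nu_{l-1}(a)=\sup\Big\{d\in J:\ \sup_{v\in V_{l-1}}I_d(v+w)\ge0\ \text{ for all }w\in W_{l-1}\Big\}, \tag{2}
$$
$$
\mu_l(a)=\inf\Big\{d\in J:\ \inf_{w\in W_l}I_d(v+w)\le0\ \text{ for all }v\in V_l\Big\}. \tag{3}
$$
By homogeneity, these are the definitions in [10, Section 2.1]. We use nothing about the curves except their definitions.

**Theorem.** *Let $a,b\in J$. Problem (1) has a nontrivial solution in each of the following cases:*

- *(i) $b<\nu_{l-1}(a)$ and $N\ge4s$;*
- *(ii) $b\ge\mu_l(a)$ and $N>2(1+\sqrt2)s$;*
- *(iii) $b>\mu_l(a)$ and $N\ge4s$.*

### Previous work

For $a=b$, the problem goes back to Brezis–Nirenberg [3] and Capozzi–Fortunato–Palmieri [4] for the Laplacian, and to Servadei and Valdinoci [15, 17] in the fractional case. Perera and Sportelli [13] proved the analogues of (i) and (ii) for the Laplacian.

Parts (i) and (ii) are Theorems 1.2 and 1.1 of Molica Bisci, Perera, Servadei and Sportelli [10], who also assume an exterior ball condition. Later work treats superposition operators in part of the region below the lower curve [7], and the logarithmic Laplacian, for which no level estimate is needed [1]. I know of no proof of (i) and (ii) other than that in [10].

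That proof uses the nonlinear linking theorems of [13], the theory of [12, Chapter 4], and the estimates of [17] for cut-off Sobolev extremals. It then needs two different constructions.

- For (ii), it proves uniform $L^\infty$ and interior $C^2$ bounds on a section of a nonlinear cone, by De Giorgi iteration and the Ros-Oton–Serra estimates. It adds to this cone an extremal with shrinking support.
- For (i), it cuts a hole in the eigenfunctions, estimates the resulting nonlocal errors, and applies a perturbed linking theorem.

### What is new

Lemma 1 below replaces both constructions. Its only hypothesis on $u$ is an inequality for $I(u)$, so it requires no equation, boundedness or smoothness for $u$. No singular double integral has to be computed. A single application of Brouwer's theorem then replaces the linking theorems. Part (iii) goes beyond [10] when $4s\le N\le2(1+\sqrt2)s$, and costs one extra paragraph.

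Several ideas are borrowed. Working on the $L^p$ sphere below the Sobolev constant comes from [3]. Joining a set of nonpositive energy to a concentrated extremal comes from [4]. Truncating the values of the extremal, instead of multiplying it by a cutoff, is a variant of a device in [11]. The cones in Section 5 are those of [12, 13].

## 2. Standard tools

Apart from Brouwer's theorem and elementary functional analysis, we use three facts.

**(A) Spectral theory** ([16, Proposition 9], [2, Theorem 2.8]). The embedding $X\subset L^2(\Omega)$ is compact. Each $V_k$ is finite dimensional, and
$$
\|v\|^2\le\lambda_k|v|_2^2\ \text{ on }V_k,\qquad \|w\|^2\ge\lambda_{k+1}|w|_2^2\ \text{ on }W_k.
$$
The eigenvalue $\lambda_1>0$ has an eigenfunction $\varphi$ that is positive a.e. in $\Omega$.

**(B) The sharp Sobolev inequality** [9, 5]. Let $\alpha=(N-2s)/2$ and $U(x)=c_{N,s}(1+|x|^2)^{-\alpha}$, where $c_{N,s}>0$ is chosen so that $|U|_p=1$. Then $S:=\|U\|^2$ is finite, and $\|u\|^2\ge S|u|_p^2$ for all $u\in X$.

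**(C) The minimax principle** ([8, Theorem 3.2]; see also [6]), applied on the complete connected $C^1$ manifold
$$
\Sigma=\{u\in X:|u|_p=1\}.
$$
Let $D$ be a closed finite-dimensional ball and $\gamma_0\in C(D,\Sigma)$. Set
$$
\Gamma=\{\gamma\in C(D,\Sigma):\gamma=\gamma_0\text{ on }\partial D\},\qquad c_*=\inf_{\gamma\in\Gamma}\max_D I\circ\gamma .
$$
If $c_*>\max_{\partial D}I\circ\gamma_0$, then there are $u_n\in\Sigma$ and $t_n\in\mathbb R$ with
$$
I(u_n)\to c_*,\qquad \tfrac12I'(u_n)-t_n|u_n|^{p-2}u_n\to0\ \text{ in }X^*.
$$

We also record two elementary observations. Let $m=\min\{a,b\}$ and $M=\max\{a,b\}$. Since $m\le g'\le M$ a.e., Taylor's formula gives
$$
m|z|_2^2\le G(u+z)-G(u)-2\int g(u)z\le M|z|_2^2 . \tag{4}
$$
The same holds with $b$ replaced by any $d>0$. Also, $G$ is bounded on $\Sigma$, so a sequence in $\Sigma$ along which $I$ is bounded is bounded in $X$.

## 3. The energy estimate

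For $\kappa\ge0$ define the cone
$$
K_\kappa=\{u\in X:\ I(u)\le-\kappa\|u\|^2\}.
$$

**Lemma 1.** *Let $a,b>0$, and assume that*
$$
\kappa>0\ \text{ and }\ N\ge4s,\qquad\text{or}\qquad \kappa=0\ \text{ and }\ N>2(1+\sqrt2)s. \tag{5}
$$
*Then there is $e\in X$ such that*
$$
I(u+e)<S|u+e|_p^2\qquad\text{for all }u\in K_\kappa .
$$

*Proof.* After a translation, fix a ball $B=B_r(0)\subset\Omega$ so small that $M|B|^{2s/N}\le S/2$. For $0<\varepsilon\le\min\{1,r/2\}$ let $U_\varepsilon(x)=\varepsilon^{-\alpha}U(x/\varepsilon)$, so that $|U_\varepsilon|_p=1$ and $\|U_\varepsilon\|^2=S$. Let $k_\varepsilon$ be the value of $U_\varepsilon$ on $\partial B$, and define
$$
e=(U_\varepsilon-k_\varepsilon)^+,\qquad L(u)=\int_BU_\varepsilon^{p-1}u,\qquad Q(u)=\|u\|^2-S\,L(u)^2 .
$$
The function $e$ vanishes outside $B$. Since $t\mapsto(t-k_\varepsilon)^+$ is $1$-Lipschitz, $e\in X$ and $\|e\|^2\le S$. Hölder's inequality gives $|L(u)|\le|u|_{p,B}$. Hence, by (B), **the quadratic form $Q$ is nonnegative**.

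Let $p'=2N/(N+2s)$ be the exponent conjugate to $p$. Let $\beta$, to be chosen below, satisfy
$$
0<\beta\le\alpha,\qquad \beta<2s .
$$
The letters $c,C$ denote positive constants independent of $\varepsilon$ and $u$.

*Step 1: three bounds for $e$.* We have $0\le U_\varepsilon-e\le k_\varepsilon\le C\varepsilon^\alpha$ on $\mathbb R^N$. By scaling, $\int_{\mathbb R^N}U_\varepsilon^{p-1}=C\varepsilon^\alpha$. Therefore
$$
Q(e)\le S\big(1-L(e)^2\big)\le2S\big(1-L(e)\big)=2S\int_{\mathbb R^N}U_\varepsilon^{p-1}(U_\varepsilon-e)\le C\varepsilon^{2\alpha}\le C\varepsilon^{2\beta}. \tag{6}
$$
Next, $(\varepsilon^2+|x|^2)^\alpha\ge\varepsilon^{\alpha-\beta}|x|^{\alpha+\beta}$, so $e\le C\varepsilon^\beta|x|^{-\alpha-\beta}$. Since $(\alpha+\beta)p'<(\alpha+2s)p'=N$, integration over $B$ gives
$$
|e|_{p'}\le C\varepsilon^\beta. \tag{7}
$$
Finally, $k_\varepsilon\le2^{-\alpha}U_\varepsilon$ on $B_{r/2}(0)$, so $e\ge cU_\varepsilon$ there. Thus
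$$
|e|_2^2\ge c\,\varepsilon^{2s}\Lambda_\varepsilon,\qquad\text{where }\ \Lambda_\varepsilon=\int_{|y|<r/(2\varepsilon)}U^2\,dy\ge c. \tag{8}
$$

*Step 2: the basic inequality.* Let $u\in X$ and $\rho=\|u\|$. The Cauchy–Schwarz inequality for $Q$, together with (6), gives
$$
Q(u+e)\le\big(Q(u)^{1/2}+Q(e)^{1/2}\big)^2\le(\rho+C\varepsilon^\beta)^2 .
$$
By (4), (7) and (8),
$$
G(u+e)\ge G(u)-2M|u|_p|e|_{p'}+m|e|_2^2\ge G(u)-C\varepsilon^\beta\rho+c\,\varepsilon^{2s}\Lambda_\varepsilon .
$$
Subtracting, we obtain
$$
I(u+e)-S\,L(u+e)^2\le I(u)+C\varepsilon^\beta\rho+C\varepsilon^{2\beta}-c\,\varepsilon^{2s}\Lambda_\varepsilon . \tag{9}
$$
It remains to absorb the term $C\varepsilon^\beta\rho$.

*Step 3: the case $\kappa>0$.* For $u\in K_\kappa$ we have $I(u)+C\varepsilon^\beta\rho\le-\kappa\rho^2+C\varepsilon^\beta\rho\le C\varepsilon^{2\beta}$. Since $|L(u+e)|\le|u+e|_p$, (9) gives
$$
I(u+e)-S|u+e|_p^2\le C\varepsilon^{2\beta}-c\,\varepsilon^{2s}\Lambda_\varepsilon .
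$$
If $N>4s$, then $\alpha>s$, and we choose $\beta>s$. If $N=4s$, we choose $\beta=\alpha=s$. In that case $U^2$ decays like $|y|^{-N}$, so $\Lambda_\varepsilon\to\infty$ as $\varepsilon\to0$. In both cases the right side is negative for small $\varepsilon$.

*Step 4: the case $\kappa=0$.* Here we use the fact that a function $u\in K_0$ cannot concentrate in $B$. Indeed, by Hölder's inequality and the choice of $B$,
$$
\rho^2\le M|u|_2^2\le M|B|^{2s/N}|u|_p^2+C|u|_{p,\Omega\setminus B}^2\le\tfrac12\rho^2+C|u|_{p,\Omega\setminus B}^2 .
$$
Put $\xi=|u+e|_p$ and $\eta=|u+e|_{p,B}$. Since $e=0$ outside $B$ and $|e|_p\le1$,
$$
c\rho^p\le|u|_{p,\Omega\setminus B}^p=\xi^p-\eta^p\le\tfrac p2\,\xi^{p-2}(\xi^2-\eta^2)\le C(1+\rho)^{p-2}(\xi^2-\eta^2).
$$
Consequently
$$
L(u+e)^2\le\eta^2\le|u+e|_p^2-c\min\{\rho^p,\rho^2\}.
$$
Insert this in (9). Using $I(u)\le0$, Young's inequality and $p'<2$, we get
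$$
\begin{aligned}
I(u+e)-S|u+e|_p^2&\le C\varepsilon^\beta\rho-c\min\{\rho^p,\rho^2\}+C\varepsilon^{2\beta}-c\,\varepsilon^{2s}\\
&\le C\varepsilon^{\beta p'}-c\,\varepsilon^{2s}.
\end{aligned}
$$
The condition $N>2(1+\sqrt2)s$ is equivalent to $N(N-2s)>2s(N+2s)$, that is, to $\alpha p'>2s$. So we can choose $\beta$ with $2s/p'<\beta<\min\{\alpha,2s\}$. The right side is then negative for small $\varepsilon$. ∎

## 4. An existence criterion

**Lemma 2.** *Assume (5). Let $V\ne\{0\}$ be a finite-dimensional subspace of $X$, with closed unit ball $D$. Let $h:D\to K_\kappa$ and $\Phi:X\to V$ be continuous, with $\Phi(tu)=t\Phi(u)$ for $t\ge0$. Suppose that*

- *(H1) $\langle\Phi(h(v)),v\rangle>0$ for all $v\in\partial D$;*
- *(H2) $\inf\{I(u):u\in\Sigma,\ \Phi(u)=0\}>0$.*

*Then (1) has a nontrivial solution.*

*Proof.* Take $e$ from Lemma 1 and put $z(v)=h(v)+(1-\|v\|)e$. Then
$$
I(z(v))<S|z(v)|_p^2\qquad\text{for all }v\in D .
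$$
For $\|v\|<1$, this is Lemma 1 applied to $u=h(v)/(1-\|v\|)$. For $\|v\|=1$, it holds because $I(h(v))\le0$ and, by (H1), $h(v)\ne0$.

The strict inequality shows that $z$ never vanishes. So $\gamma_0=z/|z|_p$ maps $D$ continuously into $\Sigma$, with $I\circ\gamma_0<S$ on $D$ and $I\circ\gamma_0\le0$ on $\partial D$. Define $\Gamma$ and $c_*$ as in (C). Since $D$ is compact, $c_*<S$.

For $\gamma\in\Gamma$, the map $F=\Phi\circ\gamma$ satisfies $\langle F(v),v\rangle>0$ on $\partial D$. It therefore has a zero. Otherwise Brouwer's theorem would give a fixed point $v\in\partial D$ of $-F/\|F\|$, and there $\langle F(v),v\rangle<0$. By (H2), it follows that $c_*>0$.

Now take $u_n$ and $t_n$ from (C). The sequence $(u_n)$ is bounded in $X$, and testing with $u_n$ gives $t_n\to c_*$. Along a subsequence, $u_n\to u$ weakly in $X$, strongly in $L^2$, and a.e. The functions $|u_n|^{p-2}u_n$ are bounded in $L^{p'}$, so they converge weakly in $L^{p'}$ to their a.e. limit. Hence $u$ is a weak solution of
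$$
(-\Delta)^su=g(u)+c_*|u|^{p-2}u\quad\text{in }\Omega .
$$
Moreover $u\ne0$, because
$$
G(u)=\lim\big(\|u_n\|^2-I(u_n)\big)\ge S-c_*>0 .
$$
Thus $c_*^{1/(p-2)}u$ is a nontrivial solution of (1). ∎

## 5. Proof of the theorem

In each case we verify the hypotheses of Lemma 2. We write $P$ for the orthogonal projection of $X$ onto $V$. Note that $a>\lambda_1$, since $l\ge2$.

### Part (i)

Let $V=V_{l-1}$ and $h(v)=v$. By (A), $V\subset K_\kappa$ with $\kappa=m/\lambda_{l-1}-1>0$. Choose $d>b$ in the set in (2), and let $\Phi=-P\nabla I_d$. Then (H1) holds, since
$$
\langle\Phi(v),v\rangle=-2I_d(v)\ge-2I(v)>0\qquad\text{on }\partial D .
$$

Suppose that $\Phi(u)=0$, that is, $I_d'(u)$ vanishes on $V$. By (4) and (A),
$$
I_d(u+v)\le I_d(u)+\|v\|^2-\min\{a,d\}|v|_2^2\le I_d(u)\qquad\text{for all }v\in V .
$$
So $I_d(u)=\sup_{u+V}I_d\ge0$, by the choice of $d$. This inequality and the equation $I_d'(u)\varphi=0$ read
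$$
I(u)\ge(d-b)|u^+|_2^2,\qquad (a-\lambda_1)\int u^-\varphi=(d-\lambda_1)\int u^+\varphi. \tag{10}
$$

If (H2) failed, there would be $u_n\in\Sigma$ satisfying (10) with $I(u_n)\to0$. This sequence is bounded in $X$, so a subsequence converges in $L^2$ to some $u$. The first relation in (10) gives $u^+=0$, and the second then gives $u^-=0$. Hence $I(u_n)\ge S-G(u_n)\to S$, a contradiction. So (H2) holds and Lemma 2 applies.

### Part (ii)

Let $V=V_l$, $W=W_l$ and $\Phi=P$. For $d\in J$ put $\delta_d=1-\max\{a,d\}/\lambda_{l+1}>0$. By (A), $I_d(w)\ge\delta_d\|w\|^2$ on $W$. In particular $I\ge\delta_bS$ on $W\cap\Sigma$, which gives (H2).

For $v\in V$, (4) and (A) show that the continuous functional $I_d$ is strongly convex on $v+W$. It therefore has a unique minimizer $h_d(v)$ there, and $I_d'(h_d(v))$ vanishes on $W$. We have $h_d(0)=0$, and $h_d$ is positively homogeneous by uniqueness. Since $Ph_d(v)=v$, each $h_d$ satisfies (H1).

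To see that $h_d$ is Lipschitz, write $h_d(v_1)-h_d(v_2)=v_1-v_2+w$ with $w\in W$. Subtracting the equations $I_d'(h_d(v_i))w=0$ gives
$$
\|w\|^2=\int\big(g_d(h_d(v_1))-g_d(h_d(v_2))\big)w\le\max\{a,d\}\big(|v_1-v_2|_2+|w|_2\big)|w|_2 .
$$
By (A), it follows that
$$
\delta_d\|w\|\le C\|v_1-v_2\|,\qquad\text{with }C\text{ independent of }d\in J. \tag{11}
$$

Since $I_d$ is nonincreasing in $d$, definition (3) gives
$$
I_d(h_d(v))\le0\qquad\text{for all }v\in V\text{ and all }d\in J\text{ with }d>\mu_l(a). \tag{12}
$$
Fix $v\in V$ and let $d\downarrow b$. Then $d>\mu_l(a)$, and $h_d(v)$ stays bounded by (11). By minimality and (12),
$$
I(h_b(v))\le I(h_d(v))\le(d-b)|h_d(v)|_2^2\to0 .
$$
Thus $h_b(V)\subset K_0$, and Lemma 2 applies with $h=h_b$ and $\kappa=0$.

This completes the proof of both theorems of [10].

### Part (iii)

Keep the notation of part (ii). Fix $d$ with $\mu_l(a)<d<b$, and take $h=h_d$. It suffices to show that $I(h(v))<0$ for $v\in\partial D$. Compactness and homogeneity then give $h(V)\subset K_\kappa$ for some $\kappa>0$, and Lemma 2 applies.

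Suppose instead that $u=h(v)$, with $v\in\partial D$, satisfies
$$
0\le I(u)=I_d(u)-(b-d)|u^+|_2^2 .
$$
By (12), $I_d(u)=0$ and $u\le0$. As $u\ne0$,
$$
I_d'(u)\varphi=2(\lambda_1-a)\int u\varphi>0 .
$$
The difference $h(v+t\varphi)-u$ lies in $t\varphi+W$ and has norm $O(t)$ by (11). Since $I_d'(u)$ vanishes on $W$, (4) yields
$$
I_d(h(v+t\varphi))=t\,I_d'(u)\varphi+O(t^2)>0
$$
for small $t>0$. This contradicts (12). ∎

**Remark.** The proof applies without change to $s=1$ on a bounded domain, with $X=H_0^1(\Omega)$ and $\|u\|=|\nabla u|_2$. Facts (A)–(C) are classical there, and truncation does not increase the Dirichlet integral. This recovers [13, Theorems 1.3 and 1.4] and also covers the case $N=4$, $b>\mu_l(a)$.
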